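# Secondary representation stability for closed surfaces and moduli spaces of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove secondary representation stability for the ordered configuration spaces of a closed oriented surface of positive genus, answering a question of Miller and Wilson. The result holds for every surface bundle of finite type, in a range independent of the base, and in particular for $\mathcal M_{g,n}$. We also show that the multiplicities in the unstable homology stabilize and that its dimensions are P-recursive.

&nbsp;

For a manifold $M$ and a finite set $S$, let $\mathrm{Conf}_S(M)$ be the space of injective maps $S\to M$. If $M$ is a connected open surface of finite type, a new point can be brought in from infinity. For $n>2k$ the resulting classes span $H_k(\mathrm{Conf}_n(M))$ under the symmetric group $\mathfrak S_n$ [CEF, MW]. Miller and Wilson discovered a second pattern [MW, Theorem 1.2]. If one also brings in a pair of points orbiting each other, the two operations span the rational homology whenever $2k\le n+i$ and $n$ is large compared with $i$. They asked whether some form of this *secondary representation stability* holds for compact manifolds [MW, §3.6].

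The question is about closed oriented surfaces of genus $g\ge1$. On a nonorientable surface, or in dimension at least three, the class of an orbiting pair is rationally zero. The sphere reduces to the open case, because $\mathrm{Conf}_n(S^2)\cong PGL_2(\mathbb C)\times \mathrm{Conf}_{n-3}(\mathbb C\setminus\{0,1\})$.

Let $Y_n$ be the fibrewise configuration space of a bundle of such surfaces. We use the Becker–Gottlieb transfer to define maps
$$t\colon H_k(Y_{n-1})\to H_k(Y_n),\qquad t'\colon H_{k-1}(Y_{n-2})\to H_k(Y_n),$$
which add a point and an orbiting pair. We prove that their images span $H_k(Y_n;\mathbb Q)$ under $\mathfrak S_n$ for $2k\le n+i$ and $n\ge N(g,i)$ (Theorem 2.4). On each line $2k-n=i$, finitely many multiplicities determine all the unstable homology representations (Theorem 2.5). Their dimensions satisfy a linear recurrence with polynomial coefficients (Corollary 2.6). The universal bundle gives these results for $\mathcal M_{g,n}$.

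Primary stability is due to Church [Ch] for closed manifolds and to Jiménez Rolland [JR] for $\mathcal M_{g,n}$. Himes [Hi] proved secondary stability for *unordered* configurations on closed manifolds. Ho [Ho] bounded derived indecomposables for operations coming from $H^\bullet(M)$, but his version of the orbiting pair requires noncompactness. Wawrykow [Wa] studied the punctured torus. To our knowledge, no secondary representation stability was known for closed surfaces of genus at least two, or for $\mathcal M_{g,n}$.

The proof in [MW] rests on the noetherianity of the twisted algebra $\bigwedge(\mathrm{Sym}^2)$ [NSS], which has no evident action when the surface is closed. We show instead that a rescaling of $t'$ converges, on the Križ model, to multiplication by an orbiting pair. An argument with highest weight vectors turns this approximation into exact isomorphisms.

Our formula for the transfer uses the maps that merge two indices in the Križ model. These come from Pagaria [Pa], who computed that their failure to commute with the differential is the Euler characteristic. They are the algebraic form of the doubling maps of Ellenberg and Wiltshire-Gordon [EW]. The transfer was used for ordinary stability of closed surfaces by Cohen and Madsen [CM].

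## 1. Transfers and the Križ model

### The stabilization maps

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge1$, and put $\chi=2-2g$. Let $Y\to B$ be a smooth oriented $\Sigma$-bundle over a nonempty CW complex with finitely many cells in each dimension. Write $Y_S\to B$ for the associated bundle with fibre $\mathrm{Conf}_S(\Sigma)$. For $B\simeq B\mathrm{Diff}^+(\Sigma)$ and $n\geq1$, the space $Y_n$ has the rational homology of $\mathcal M_{g,n}$ [EE]. We use complex coefficients. The maps $t,t'$ are defined over $\mathbb Q$, so the theorems hold rationally.

Let $|S|=n$, $j\in S$ and $S'=S\setminus j$. Denote by $\pi_j\colon H^k(Y_{S'})\to H^k(Y_S)$ the pullback. The bundle $U=Y_{S'}\times_BY\to Y_{S'}$ has disjoint sections $D_a$ for $a\in S'$, and $Y_S$ is the complement of their union $D$. By excision, a class $c\in H^r(U,D)$ can be multiplied by classes on $U\setminus D$. Integration along the fibres then gives
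$$\Phi_c\colon H^k(Y_S)\to H^{k+r-2}(Y_{S'}),\qquad \alpha\mapsto\textstyle\int\alpha\smile c .$$

**Definition 1.1.** Let $\varepsilon\in H^2(U,D)$ be the Euler class of the vertical tangent bundle of $U\setminus D$, relative to the radial vector field near $D$. Put $\tau_j=\Phi_\varepsilon$; this is the transfer [BG] of the map forgetting $j$.

Let $\rho_{aj}\colon H^k(Y_S)\to H^{k-1}(Y_{S'})$ be integration over a small circle on which $j$ turns around $a$. Up to sign it is $\Phi_c$, with $c$ the coboundary of the indicator function of $D_a$. Put $s_{aj}=\tau_a\rho_{aj}$.

The maps $t$ and $t'$ are the transposes of $\tau_n$ and $s_{n-1,n}$.

These operations are natural in $B$ and are also defined relative to a subcomplex of $B$. A radial zero has index one. So the image of $\varepsilon$ in $H^2(U,D\setminus D_a)$ is $\varepsilon'-[D_a]$, where $\varepsilon'$ is pulled back from the same construction for $S\setminus a$. Therefore
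$$\tau_j\pi_j=\chi-n+1,\qquad \tau_j\pi_a=\pi_a\tau_j-(a\,j)\quad(a\ne j),\tag{1}$$
where $(a\,j)$ is the relabelling $S\setminus a\to S\setminus j$.

### A splitting

Let $X$ be a functor from finite sets and injections to finite-dimensional vector spaces. Suppose it has maps $\tau_j$, natural in bijections, that satisfy (1). Put
$$X^+(S)=\sum_j\operatorname{im}\pi_j,\qquad \bar X(S)=X(S)/X^+(S),\qquad L=\sum_j\pi_j\tau_j .$$
On $\bigoplus_aX(S\setminus a)$ define $(Jy)_j=\sum_{a\ne j}(a\,j)y_a$. This is the Jucys–Murphy operator. On $V_\lambda\subset\operatorname{Ind}V_\mu$ it acts by the content of the box $\lambda/\mu$.

**Lemma 1.2.** If $\chi<0$, or if $X(S)$ does not contain the sign representation, then $L$ is invertible on $X^+(S)$. Hence $X(S)=\ker L\oplus X^+(S)$.

*Proof.* Let $\Pi\colon\bigoplus_aX(S\setminus a)\to X^+(S)$ be the sum of the maps $\pi_a$. By (1),
$$L\,\Pi=\Pi\,(L'+\chi-n+1-J),$$
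where $L'$ acts as $L$ on each summand and commutes with $J$. The eigenvalues of $J$ are at least $1-n$, with equality only on the sign representation. Since $L$ vanishes on $\bar X(S)$, induction on $n$ shows that all its eigenvalues are real and nonpositive. Under either hypothesis, those on $X^+(S)$ are negative. ∎

When the lemma applies we identify $\bar X(S)$ with $\ker L$. We write $\bar s_{aj}$ for the composite
$$\bar X(S)=\ker L\xrightarrow{\ s_{aj}\ }X(S\setminus\{a,j\})\longrightarrow\bar X(S\setminus\{a,j\}).$$

**Definition 1.3.** The *excess* of a class of degree $k$ on $n$ points is $2k-n$. The *unstable homology* $W_i(n)\subset H_{(n+i)/2}(Y_n)$ is the common kernel of the $n$ forgetful maps. It is zero if $n+i$ is odd.

Thus $W_i(n)$ is dual to $\bar H^{(n+i)/2}(Y_n)$. For an open surface, the same definition gives the representations $\mathcal W_i(n)$ of [MW].

### The Križ model

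Let $E(S)$ be the graded commutative algebra generated over $H^\bullet(\Sigma^S)$ by classes $G_{ab}=G_{ba}$ of degree one, with relations
$$G_{ab}(h_a-h_b)=0\quad(h\in H^\bullet(\Sigma)),\qquad G_{ab}G_{bc}+G_{bc}G_{ca}+G_{ca}G_{ab}=0 .$$
The differential sends $G_{ab}$ to the diagonal class $\Delta_{ab}$.

**Theorem 1.4** ([Kr, To]). The dga $E(S)$ is the second page of the Leray spectral sequence of $\iota\colon\mathrm{Conf}_S(\Sigma)\to\Sigma^S$, and all later differentials vanish.

We use two standard descriptions of $E(S)$. It is a free $E(S')$-module on the $G_{aj}$ and the $h_j$, with $h$ in a basis of $H^\bullet(\Sigma)$. It also decomposes over the set partitions of $S$:
$$E(S)=\bigoplus_{S=\bigsqcup T}\ \bigotimes_T\Big(H^\bullet(\Sigma)\otimes H^{|T|-1}(\mathrm{Conf}_T(\mathbb R^2))\Big).\tag{2}$$

Following [Pa], let $m_{ja}\colon E(S)\to E(S')$ be the algebra map that replaces the index $j$ by $a$ and kills $G_{aj}$. Let $\epsilon_j\colon E(S)\to E(S')$ be the algebra map that kills every generator of positive degree involving $j$. Define
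$$\tau_j=\chi\,\epsilon_j-\sum_{a\ne j}m_{ja}.$$
Let $\rho_{aj}$ be the left $E(S')$-linear map sending $G_{aj}$ to $1$ and the other free generators to $0$.

**Lemma 1.5.** These are chain maps, and (1) holds on $E$.

*Proof.* Both maps are $E(S')$-linear, so it suffices to check the generators. The only nontrivial case is $\tau_j(G_{aj})=-\sum_{b\ne a,j}G_{ab}$. If $\omega$ is the class of a point, then $\epsilon_j(\Delta_{aj})=\omega_a$ and $m_{ja}(\Delta_{aj})=\chi\omega_a$. Hence $\tau_j(\Delta_{aj})=-\sum_{b\ne a,j}\Delta_{ab}$, as required. Relations (1) follow from the definition. ∎

**Proposition 1.6.** Let $B$ be a point. The operations $\pi_j,\tau_j,\rho_{aj}$ respect the Leray filtration. On its associated graded $H(E)$ they induce the maps just defined, up to a universal sign for $\rho_{aj}$.

*Proof.* Let $\mathcal A$ denote the sheaf of smooth forms, and put $K(S)=\Gamma(\Sigma^S,\mathcal A\otimes_{\mathbb C}\iota_*\mathcal A)$. Define an increasing filtration $F_\bullet$ by the canonical truncations of $\iota_*\mathcal A$. This is a filtered commutative dga, natural for the forgetful maps, and $H(\operatorname{gr}K)=E$. The wedge product maps it quasi-isomorphically to the de Rham complex of $\mathrm{Conf}_S(\Sigma)$.

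Represent a basis of $H^\bullet(\Sigma)$ by closed forms, and let $\tilde\Delta_{aj}\in F_0$ be the resulting Künneth representative of $\Delta_{aj}$. Choose $\gamma_a\in F_1$ representing $G_{aj}$, with $d\gamma_a=\tilde\Delta_{aj}$. Let $M$ be the semifree $K(S')$-module on the $h_j$ and $\gamma_a$. The map $M\to K(S)$ is a filtered quasi-isomorphism.

Represent $c$ by a closed form vanishing near $D$. Then $\Phi_c$ is defined on forms and is linear over the forms on $\mathrm{Conf}_{S'}(\Sigma)$. Since $M$ is semifree, $\Phi_c$ lifts up to homotopy to a $K(S')$-linear chain map $\phi\colon M\to K(S')$.

Take $c=\varepsilon$. Its image in $H^2(U)$ is $\chi\omega_j-\sum_a\Delta_{aj}$. So after a homotopy $\phi(h_j)=\chi\epsilon_j(h_j)-\sum_ah_a\in F_0$. By Lemma 1.5 there is $\beta_a\in F_1$ representing $\tau_j(G_{aj})$, with $d\beta_a=\phi(\tilde\Delta_{aj})$. The difference $\phi(\gamma_a)-\beta_a$ is closed of degree one.

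As $g\ge1$, the classes $\Delta_{ab}$ are linearly independent, and so $H^1(\mathrm{Conf}_{S'}(\Sigma))=H^1(\Sigma^{S'})$. A further homotopy therefore moves the difference into $F_0$. Now $\phi$ is filtered and induces $\tau_j$ on $E$.

For $\rho_{aj}$ we may assume $\phi(h_j)=0$, since $h_j$ extends across $D_a$. Then each $\phi(\gamma_b)$ is a constant. On a fibre, $\gamma_b-\gamma_{b'}$ is closed and, up to a universal sign, has period $\delta_{ab}-\delta_{ab'}$ around the point $a$. This determines the $\phi(\gamma_b)$ up to a common additive constant. A homotopy sending $\omega_j$ to a constant removes that ambiguity. ∎

### The reduced model

Refine (2) by the degree $p\in\{0,1,2\}$ of the label of each block. From now on, *summand* refers to this refinement. A block $T$ has excess $2p+|T|-2$, and there are three kinds of blocks.

- An *idle point* has $|T|=1$ and $p=0$. Its excess is $-1$.
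- An *edge* has $|T|=2$ and $p=0$. Its excess is $0$.
- Every other block is *heavy*. Its excess is at least $\max(1,|T|/3)$.

The subcomplex $E^+$ is spanned by the summands with an idle point. We identify the quotient $\bar E$, used for $\chi=0$ in [Pa], with the span of the remaining summands. Let $\bar E_i(n)$ be its part of excess $i$. It vanishes for $i<0$, and the heavy blocks of any of its summands cover at most $3i$ points.

**Lemma 1.7.** Let $i\ge0$.

1. If $V_\lambda\subset\bar E_i(n)$, then $\lambda$ has at most $(n+3i)/2$ rows.
2. If $n>3i+4$, the sign representation does not occur in $E(n)$ in excess at most $i$.

*Proof.* A summand of $\bar E_i(n)$ has $q\ge(n-3i)/2$ edges, so it is fixed by $q$ disjoint transpositions. By Young's rule, the constituents that it generates have at most $n-q$ rows.

A summand with an edge or with two idle points is fixed by a transposition. Any other summand of excess at most $i$ has at most $1+3(i+1)$ points. ∎

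The *rank* of a partition is the side of its Durfee square. The next proof uses the geometric method of [We, SSW].

**Lemma 1.8.** Every constituent of $H(\bar E(n))$ in excess $i$ has rank at most $4i$.

*Proof.* Filter $\bar E$ by the number of factors $G_{ab}$ in heavy blocks. The graded differential acts only on edges. Choose a symplectic basis $x,y,\dots$ of $H^1(\Sigma)$, and filter again by the number of singletons labelled by the other basis vectors. What remains is the differential $G_{ab}\mapsto\pm(x_ay_b-y_ax_b)$.

The blocks other than edges and singletons labelled $x$ or $y$ cover at most $3i$ points. They raise the rank by at most $3i$, so we discard them. After twisting by the sign representation, Schur–Weyl duality turns what is left into the Koszul complex
$$\mathrm{Sym}\,V\otimes\mathrm{Sym}\,V\otimes\textstyle\bigwedge(\bigwedge^2V).$$
The excess is the total degree $p$ in the first two factors. It suffices to show that the homology in excess $p$ has rank at most $p$.

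By symmetry, consider the part where the first degree exceeds the second by $w\ge0$. On the projective space with tautological sequence $0\to\mathcal R\to V\to\mathcal O(1)\to0$, this part computes the hypercohomology of
$$\mathcal O(w)\otimes\mathrm{Sym}\big[\textstyle\bigwedge^2V\to V(1)\big].$$
The map in brackets has kernel $\bigwedge^2\mathcal R$ and cokernel $\mathcal O(2)$. So the homology in excess $p$ is a subquotient of a sum of groups $H^l(\mathbb S_\nu\mathcal R\otimes\mathcal O(e))$ with $e\ge0$ and $e+2l=p$. By Bott's theorem, each such group is zero or is $\mathbb S_\lambda V$ with
$$\lambda=(\nu_1-1,\dots,\nu_l-1,\,e+l,\,\nu_{l+1},\dots).$$
Hence $\lambda_{p+1}\le\lambda_{l+1}\le p$. ∎

## 2. Secondary stability

### An asymptotic formula

Choose Hermitian products on the factors of (2), invariant under bijections, with $\|G_{ab}\|=1$. Declare distinct summands orthogonal. The letter $C$ denotes constants depending only on $g$ and $i$.

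Let $\partial_{aj}\colon\bar E(S)\to\bar E(S\setminus\{a,j\})$ delete an edge. It sends $\alpha G_{aj}$ to $\alpha$ on summands in which $\{a,j\}$ is an edge, and it vanishes on the others. In general it is not a chain map, but it is close to one.

**Proposition 2.1.** For $n$ large and $\alpha\in\bar E_i(n)$,
$$\sum_{a\ne j}\|\bar s_{aj}\alpha+n\,\partial_{aj}\alpha\|^2\le Cn\,\|\alpha\|^2 .$$

*Proof.* We use a consequence of the Cauchy–Schwarz inequality. Suppose an operator is a sum of pieces of norm at most $C$, each mapping one summand to one summand. If each summand is the source of at most $u$ pieces and the target of at most $v$, then the operator has norm at most $C\sqrt{uv}$.

*Merging.* On summands without idle points, $\tau_j=-\kappa_j$ with $\kappa_j=\sum_am_{ja}$. The piece $m_{ja}$ vanishes if $a$ and $j$ lie in the same block. Otherwise it merges two blocks into a heavy one. Blocks have bounded size, so the pieces have bounded norm.

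For fixed $j$, a summand is the target of at most $C$ pieces, because $a$ must lie in one of its heavy blocks. Therefore, in bounded excess,
$$\|\kappa_j\|\le C\sqrt n,\qquad\sum_j\|\kappa_j\alpha\|^2\le Cn^2\|\alpha\|^2.\tag{3}$$

*Residues.* The map $\rho_{aj}$ vanishes unless $a$ and $j$ lie in the same block, and then it removes $j$ from that block. It creates an idle point exactly when the block is an edge. On summands without idle points we can thus write $\rho_{aj}=\pi_a\partial_{aj}+\rho'_{aj}$, where $\rho'_{aj}$ acts on heavy blocks. Counting pieces gives, in bounded excess,
$$\sum_{a\ne j}\|\rho'_{aj}\alpha\|^2\le C\|\alpha\|^2,\qquad\sum_{a\ne j}\|\partial_{aj}\alpha\|^2\le n\|\alpha\|^2.\tag{4}$$

*The lift.* Write the lift of $\alpha$ to $\ker L$ as
$$\tilde\alpha=\alpha+\sum_b\pi_by_b+\alpha'',$$
where $y_b\in\bar E_{i+1}(S\setminus b)$ and every summand of $\alpha''$ has at least two idle points. The map $\tau_j$ lowers the number of idle points by at most one. In $L\tilde\alpha=0$, take the component whose only idle point is $j$. Using (1), we get
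$$(n-1-\chi)\,y_j+(Jy)_j=-\kappa_j\alpha .$$
The operator $J$ is self-adjoint. By Lemma 1.7, its eigenvalues here are at least $-n/2-C$. So (3) gives $\sum_b\|y_b\|^2\le C\|\alpha\|^2$.

*Conclusion.* The map $\rho_{aj}$ does not lower the number of idle points, so $s_{aj}\alpha''\in E^+$. It kills the images of $\pi_a$ and $\pi_j$, and it commutes with the other $\pi_b$. Applying (1) modulo $E^+$, we find
$$\bar s_{aj}\alpha=(\chi-n+2)\,\partial_{aj}\alpha-\kappa_a\rho'_{aj}\alpha-\sum_{b\ne a,j}(a\,b)\,\rho'_{aj}y_b .$$
Add $n\,\partial_{aj}\alpha$ and sum the squared norms over $a,j$. The first two terms contribute at most $Cn\|\alpha\|^2$, by (3) and (4). The third contributes at most
$$n\sum_{a,j,b}\|\rho'_{aj}y_b\|^2\le Cn\sum_b\|y_b\|^2\le Cn\|\alpha\|^2 .\qquad∎$$

### Highest weight vectors

Fix $m\ge1$. Let $Z=Z_0\oplus Z_1$ be a superspace with orthonormal basis $u_1,\dots,u_m$ (even) and $v_1,\dots,v_m$ (odd). Put $\Gamma=GL(Z_0)\times GL(Z_1)$. For a sequence $X(n)$ of $\mathfrak S_n$-representations, set
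$$X[Z]=\bigoplus_n\big(X(n)\otimes Z^{\otimes n}\big)^{\mathfrak S_n}.$$
For partitions $\mu,\nu$ with at most $m$ rows, let $X_{\mu,\nu}\subset X[Z]$ be the space of highest weight vectors of weight $(\mu,\nu)$. Its dimension is $\langle\operatorname{ch}X,s_\mu s_{\nu'}\rangle$. In particular, $V_\lambda[Z]\ne0$ whenever $\lambda$ has rank at most $m$.

Let $\phi_{aj}\colon X(S\setminus\{a,j\})\to X(S)$ be natural in bijections. Define operators from degree $n-2$ to degree $n$ of $X[Z]$ by
$$\phi^{bc}(f)=\sqrt{n(n-1)}\ \mathrm{Av}\big(\phi_{n-1,n}(f)\otimes u_b\otimes v_c\big),$$
where $\mathrm{Av}$ averages over $\mathfrak S_n$. Together they form a $\Gamma$-equivariant map $X[Z]\otimes Z_0\otimes Z_1\to X[Z]$. For unitary $X$, expanding the average over the $n(n-1)$ cosets of $\mathfrak S_{n-2}$ shows that $\|\phi^{bc}\|$ is at most the norm of
$$\textstyle\sum\phi_{aj}\colon\bigoplus_{a\ne j}X(S\setminus\{a,j\})\to X(S).$$

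Apply this to the duals $P_i(n)=\bar E_i(n)^*$. Let $x_{bc}$ be the operators obtained from the transposes of the $\partial_{aj}$. They add an edge whose ends are coloured $u_b$ and $v_c$. Exchanging two equally coloured edges acts by $+1$ for colours of this form and by $-1$ for all others. So only these edges can be repeated, and
$$P_i[Z]=R\otimes\mathbb C[x_{bc}]$$
for a finite-dimensional polynomial representation $R$ of $\Gamma$.

Adding an edge to $q$ equally coloured ones multiplies the order of the stabilizer by $q+1$. So $x_{bc}$ sends a normalized orbit sum to $\sqrt{q+1}$ times a normalized orbit sum. Thus the adjoint of $x_{bc}$ is $\partial/\partial x_{bc}$, and both have norm $O(\sqrt n)$ in degree $n$.

Let $\sigma^{bc}$ be the operators obtained from the transposes of the chain maps $-\frac1n\bar s_{aj}$. By Proposition 2.1, in degree $n$ we have
$$\|\sigma^{bc}-x_{bc}\|=O(n^{-1/2}).\tag{5}$$
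For $1\le a\le m$ define
$$\Theta_a=\frac1{a!}\sum_{w,w'\in\mathfrak S_a}\operatorname{sgn}(ww')\,\sigma^{w(1)w'(1)}\cdots\sigma^{w(a)w'(a)}.$$
This is an equivariant map evaluated at a highest weight vector of $(Z_0\otimes Z_1)^{\otimes a}$. It therefore sends highest weight vectors of weight $(\mu,\nu)$ to highest weight vectors of weight $(\mu+1^a,\nu+1^a)$.

Put $\delta_a(\mu)=\mu_a-\mu_{a+1}$, with $\mu_{m+1}=0$. Call $a$ an *$N$-large gap* of $\mu$ if $\delta_a(\mu)\ge N$ and $2\delta_a(\mu)\ge\delta_b(\mu)$ for all $b$.

**Lemma 2.2.** There are $c_0$ and $N$, depending only on $g,i,m$, with the following properties.

1. $(P_i)_{\mu,\nu}=0$ unless $|\mu_b-\nu_b|\le c_0$ for all $b$.
2. If $a$ is an $N$-large gap of $\mu$, then $\Theta_a\colon(P_i)_{\mu,\nu}\to(P_i)_{\mu+1^a,\nu+1^a}$ is bijective.

*Proof.* Let $c_0$ bound the degree of $R$. The Cauchy formula gives
$$\dim(P_i)_{\mu,\nu}=\sum_\eta\dim\operatorname{Hom}_\Gamma(\mathbb S_{\mu/\eta}Z_0\otimes\mathbb S_{\nu/\eta}Z_1,\,R).$$
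Only terms in which both skew shapes have at most $c_0$ boxes contribute. This proves the first claim.

If $\delta_a(\mu)\ge2c_0$, then $\eta\mapsto\eta+1^a$ matches the terms for the source and target of $\Theta_a$. It only translates the connected components of the skew shapes. So the two spaces have equal dimension, and it remains to prove injectivity.

Suppose injectivity fails for every $N$. Then, for some fixed $a$, there are unit highest weight vectors $f_l$ of weights $(\mu^l,\nu^l)$ and degrees $n_l\to\infty$, with $\Theta_af_l=0$ and $2\delta_a(\mu^l)\ge\delta_b(\mu^l)$ for all $b$. After passing to a subsequence, $\mu^l/n_l$ and $\nu^l/n_l$ converge to a common limit $\Lambda$, which we regard as a diagonal matrix. Since $|\mu^l|\le2m^2\delta_a(\mu^l)$, we have $\Lambda_a>\Lambda_{a+1}\ge0$.

Consider bounded sequences in $P_i[Z]$ whose $l$-th term lies in degrees $n_l+O(1)$. Let $\mathcal H$ be the space of these sequences, modulo those that tend to zero. The operators
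$$\xi_{bc}=n_l^{-1/2}\,x_{bc},\qquad\zeta_{cb}=n_l^{-1/2}\,\partial/\partial x_{bc}$$
act on $\mathcal H$. They commute there, because their commutators are $O(1/n_l)$. The sequence $f=(f_l)$ is a nonzero element of this $\mathbb C[\xi,\zeta]$-module. By (5), it is killed by $\det(\xi_{bc})_{b,c\le a}$.

The matrix unit $e_{bb'}\in\mathfrak{gl}(Z_0)$ acts as $\sum_cx_{bc}\,\partial/\partial x_{b'c}$ plus a fixed operator on $R$. For $b<b'$ we have
$$e_{bb'}f_l=0,\qquad e_{bb}f_l=\mu^l_bf_l,\qquad\|e_{b'b}f_l\|^2=\mu^l_b-\mu^l_{b'}\le n_l .$$
Dividing these operators by $n_l$ shows that the entries of the matrix $\xi\zeta-\Lambda$ kill $f$. The same argument for $\mathfrak{gl}(Z_1)$ applies to $\zeta\xi-\Lambda$.

The annihilator of $f$ is a proper ideal. By the Nullstellensatz, there are complex matrices with $\xi\zeta=\zeta\xi=\Lambda$ and $\det(\xi_{bc})_{b,c\le a}=0$. Both matrices commute with $\Lambda$, so they are block diagonal with blocks of sizes $a$ and $m-a$. The product of their upper blocks is the invertible matrix $\operatorname{diag}(\Lambda_1,\dots,\Lambda_a)$. This is a contradiction. ∎

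The same formula defines $\Theta_a$ on $W_i[Z]$ in large degrees, using the topological maps $\bar s_{aj}$.

**Proposition 2.3.** Both claims of Lemma 2.2 hold for $W_i$, with constants independent of the bundle. For $n>3i+10$, every constituent of $W_i(n)$ has rank at most $4i$, and $W_{i'}(n)=0$ for $i'<0$.

*Proof.* Work with $n>3i+10$ and in excess at most $i+2$. By Lemma 1.7, the sign representation does not occur in $E(n)$. Hence it does not occur in any cohomology group used below. By Lemma 1.2, $\bar X$ is then the generalized kernel of $L$, and taking generalized kernels is exact.

Choose constants that work in Lemma 2.2 for all excesses from $0$ to $i+2$. Since $\Theta_a$ is a chain map, both claims hold for the homology of $\bar E^*$ in excess at most $i$. By Theorem 1.4 and Proposition 1.6, they hold in those excesses when $B$ is a point. Lemma 1.8 gives the bound on the rank.

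In general, let $Y_n^{(r)}$ be the part of $Y_n$ over the $r$-skeleton of $B$. The group $H^k(Y_n^{(r)},Y_n^{(r-1)})$ is a sum of copies of $H^{k-r}(\mathrm{Conf}_n(\Sigma))$. Our operations commute, up to sign, with this identification and with the long exact sequence of the pair. For $r\ge1$, the five terms centred at $H^k(Y_n^{(r)})$ involve only fibre degrees at most $k$. Induction on $r$ and the five lemma prove all the assertions, with unchanged constants. Finally, enlarge $c_0$ to cover $n\le3i+10$. ∎

### The stability theorems

**Theorem 2.4.** For $g\ge1$ and $i\ge0$ there is $N=N(g,i)$ with the following property. For every bundle $Y\to B$, every $n\ge N$ and every $k$ with $2k\le n+i$,
$$H_k(Y_n;\mathbb Q)=\mathbb Q[\mathfrak S_n]\cdot\Big(t\,H_k(Y_{n-1};\mathbb Q)+t'\,H_{k-1}(Y_{n-2};\mathbb Q)\Big).$$
In particular this holds for $\mathrm{Conf}_n(\Sigma)$ and for $\mathcal M_{g,n}$.

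*Proof.* Dualizing Lemma 1.2 gives $H_k(Y_n)=W_{2k-n}(n)\oplus\operatorname{im}L^T$. The second summand lies in the span of the translates of $\operatorname{im}t$. The transpose of $\bar s_{n-1,n}$ is $t'$ followed by projection to the first summand. In negative excess the first summand vanishes.

It therefore suffices to fix $i\ge0$ and show that, for large $n$, the cokernel $Q(n)$ of
$$\sum\bar s_{aj}^{\,T}\colon\bigoplus_{a\ne j}W_i(S\setminus\{a,j\})\to W_i(S)$$
vanishes.

Take $m=4i+1$. Suppose $(W_i)_{\mu,\nu}\ne0$ and $|\mu|+|\nu|$ is large. By Proposition 2.3, $\nu$ is at bounded distance from $\mu$. Choose $a$ maximizing $\delta_a(\mu)$. Then $\mu-1^a$ and $\nu-1^a$ are partitions, and $a$ is a sufficiently large gap of $\mu-1^a$. So $(W_i)_{\mu,\nu}$ lies in the image of $\Theta_a$.

It follows that $Q(n)[Z]$ has no highest weight vectors and is zero. All constituents of $Q(n)$ have rank at most $m$, so $Q(n)=0$. ∎

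We write partitions in Frobenius notation as $\lambda=(\alpha\mid\beta)$. Here $\alpha_b=\lambda_b-b$ and $\beta_b=\lambda_b'-b$ for $b$ up to the rank $r$, and we put $\alpha_{r+1}=0$. Let $w_i(\lambda)$ be the multiplicity of $V_\lambda$ in $W_i(|\lambda|)$.

**Theorem 2.5.** There is $N=N(g,i)$ such that, for every bundle $Y\to B$:

1. $w_i(\alpha\mid\beta)=0$ unless $r\le N$ and $|\alpha_b-\beta_b|\le N$ for all $b\le r$;
2. if $a\le r$ and $\alpha_a-\alpha_{a+1}\ge N$, then
$$w_i(\alpha+1^a\mid\beta+1^a)=w_i(\alpha\mid\beta).$$

*Proof.* The rank is bounded by Proposition 2.3. So we may fix $r$ and take $m=r$. Let $c_0$ and $N_0>2c_0$ be constants as in that proposition, and put $h(\mu,\nu)=\dim(W_i)_{\mu,\nu}$. We first show that
$$h(\mu+1^a,\nu+1^a)=h(\mu,\nu)\quad\text{whenever }\delta_a(\mu)\ge N_0.\tag{6}$$

We may assume $|\mu_b-\nu_b|\le c_0$ for all $b$, since otherwise both sides vanish. If $a$ is an $N_0$-large gap, Proposition 2.3 applies. If not, choose $b$ maximizing $\delta_b(\mu)$, so that $\delta_b(\mu)>2\delta_a(\mu)$. Then $\nu-1^b$ is a partition, and $b$ is an $N_0$-large gap of both $\mu-1^b$ and $\mu-1^b+1^a$. This reduces (6) to the same statement for $(\mu-1^b,\nu-1^b)$, and induction on $|\mu|$ proves it.

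Given $\lambda$ of rank $r$, let $\mu$ consist of its first $r$ rows and $\nu'$ of the remaining rows. On the Grassmannian of rank $r$ quotients of a large space $V$, Bott's theorem identifies $s_\lambda$ with the Euler characteristic of $\mathbb S_\mu\mathcal Q\otimes\mathbb S_{\nu'}\mathcal R$. Substitute $[\mathcal R]=[V]-[\mathcal Q]$ and pair the resulting identity with $\operatorname{ch}W_i$. This gives
$$w_i(\lambda)=\sum_{\eta,\tilde\mu,\tilde\nu}(-1)^{|\eta|}\,c^{\tilde\mu}_{\mu\eta}\,c^{\nu}_{\tilde\nu\eta}\,h(\tilde\mu,\tilde\nu),\tag{7}$$
where the coefficients are Littlewood–Richardson numbers and all partitions in the sum have at most $r$ rows.

Since $s_\lambda$ occurs in $s_\mu s_{\nu'}$, we have $w_i(\lambda)\le h(\mu,\nu)$. This proves the first claim. For the second, it lets us assume $|\mu_b-\nu_b|\le c_0$ for all $b$. A nonzero term of (7) then satisfies
$$|\mu|-|\nu|+2|\eta|=|\tilde\mu|-|\tilde\nu|\le rc_0,$$
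so $|\eta|\le rc_0$.

The partition $(\alpha+1^a\mid\beta+1^a)$ corresponds to $(\mu+1^a,\nu+1^a)$. If $\delta_a(\mu)$ is large enough, adding $1^a$ to $\tilde\mu$ and $\tilde\nu$ matches the terms of the two sums (7). It only translates the connected components of $\tilde\mu/\mu$ and $\nu/\tilde\nu$, so the coefficients agree. The values of $h$ agree by (6). ∎

**Corollary 2.6.** For each $i$, the sequence $\dim W_i(n)$ satisfies a linear recurrence with coefficients polynomial in $n$. For $g\ge2$ these sequences determine the Betti numbers:
$$b_k(Y_n)=\sum_{l=0}^{2k}\binom nl\dim W_{2k-l}(l).$$

*Proof.* By Theorem 2.5, the support of $w_i$ is a finite disjoint union of families
$$\Big(\alpha+\sum_{a\in A}q_a1^a\ \Big|\ \beta+\sum_{a\in A}q_a1^a\Big),\qquad q\in\mathbb N^A,$$
on each of which $w_i$ is constant. Giambelli's formula gives
$$\dim V_{(\alpha\mid\beta)}=n!\,\det\Big(\frac1{\alpha_b!\,\beta_c!\,(\alpha_b+\beta_c+1)}\Big)_{b,c}.$$
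On each family this is a finite sum of proper hypergeometric terms in $q$, so its generating function is D-finite [WZ]. Substituting $z^{2a}$ for the variable that records $q_a$ preserves D-finiteness [Li]. This gives the recurrence.

For $g\ge2$, Lemma 1.2 applies to every $S$ and in every degree. So the pullback map $\bigoplus_{T\subseteq S}\ker(L|_{X(T)})\to X(S)$ is surjective. For $X=E$ it is bijective, by counting summands in (2). The argument of Proposition 2.3 carries bijectivity, and the vanishing in negative excess, over to $H^k(Y_S)$. ∎

**Example 2.7.** The map $t'$ cannot be omitted from Theorem 2.4. Edges and singletons labelled by $H^1(\Sigma)$ span a direct summand of $\bar E$. In each degree it is the part with the fewest factors $G_{ab}$. Up to a sign twist it is the symplectic Littlewood complex, whose homology is computed in [SSW]. In excess below $2g$ that homology vanishes for large $n$. In excess $2g$ its $Sp_{2g}$-invariants contain the linear syzygies $\mathbb S_{(q,1^{q+2g})}V$ of the ideal of Pfaffians of size $2g+2$.

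By the first filtration in Lemma 1.8, $H(\bar E(n))$ also vanishes in excess below $2g$ for large $n$. So the invariant classes survive in the Serre spectral sequence of every bundle, and
$$V_{(q+2g\,\mid\,q-1)}\subset W_{2g}(2q+2g)$$
for large $q$. For a single torus, this family appears in [Pa].

**Remark 2.8.** The compactness argument in Lemma 2.2 gives no explicit value for $N(g,i)$. We also do not claim that the maps $t'$ anticommute, so we do not obtain a $\bigwedge(\mathrm{Sym}^2)$-module structure on $W_i$.

## References

[BG] J. C. Becker and D. H. Gottlieb, *The transfer map and fiber bundles*, Topology 14 (1975).

[Ch] T. Church, *Homological stability for configuration spaces of manifolds*, Invent. Math. 188 (2012).

[CEF] T. Church, J. S. Ellenberg and B. Farb, *FI-modules and stability for representations of symmetric groups*, Duke Math. J. 164 (2015).

[CM] R. L. Cohen and I. Madsen, *Stability for closed surfaces in a background space*, arXiv:1002.2498.

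[EE] C. J. Earle and J. Eells, *A fibre bundle description of Teichmüller theory*, J. Differential Geom. 3 (1969).

[EW] J. S. Ellenberg and J. D. Wiltshire-Gordon, *Algebraic structures on cohomology of configuration spaces of manifolds with flows*, arXiv:1508.02430.

[Hi] Z. Himes, *Secondary homological stability for unordered configuration spaces*, arXiv:2103.00672.

[Ho] Q. P. Ho, *Higher representation stability for ordered configuration spaces*, arXiv:2004.00252.

[JR] R. Jiménez Rolland, *Representation stability for the cohomology of the moduli space $\mathcal M_g^n$*, Algebr. Geom. Topol. 11 (2011).

[Kr] I. Križ, *On the rational homotopy type of configuration spaces*, Ann. of Math. 139 (1994).

[Li] L. Lipshitz, *D-finite power series*, J. Algebra 122 (1989).

[MW] J. Miller and J. C. H. Wilson, *Higher-order representation stability and ordered configuration spaces of manifolds*, Geom. Topol. 23 (2019), 2519–2591.

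[NSS] R. Nagpal, S. V Sam and A. Snowden, *Noetherianity of some degree two twisted skew-commutative algebras*, Selecta Math. 25 (2019).

[Pa] R. Pagaria, *Asymptotic growth of Betti numbers of ordered configuration spaces on an elliptic curve*, arXiv preprint (2020).

[SSW] S. V Sam, A. Snowden and J. Weyman, *Homology of Littlewood complexes*, Selecta Math. 19 (2013).

[To] B. Totaro, *Configuration spaces of algebraic varieties*, Topology 35 (1996).

[Wa] N. Wawrykow, *Secondary representation stability and the ordered configuration space of the once-punctured torus*, arXiv:2008.11766.

[We] J. Weyman, *Cohomology of vector bundles and syzygies*, Cambridge University Press, 2003.

[WZ] H. S. Wilf and D. Zeilberger, *An algorithmic proof theory for hypergeometric (ordinary and "q") multisum/integral identities*, Invent. Math. 108 (1992).
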